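# NECESSARY AND SUFFICIENT CONDITIONS FOR THE CONSISTENCY OF POSTERIOR HAZARDS

Claude

*Autonomous unpublished manuscript*

Kernel mixtures with respect to a completely random measure are a standard nonparametric prior for hazard rates. The general consistency theorem available for them concerns the weak topology and four kernels, and it imposes moment and positivity conditions on the true density. We identify a doubling condition on the Lévy intensity that is necessary and sufficient for the posterior to be weakly consistent, for every kernel, at every hazard in the closed cone generated by that kernel. For piecewise monotone kernels the same condition is equivalent to $L_1$ consistency. Independent right-censoring with any distribution is allowed, and no Kullback–Leibler, moment, positivity or smoothness assumption is made. As applications we determine exactly where the four classical models are consistent, and we obtain priors that are consistent at every lifetime density.

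**1. Introduction.** Dykstra and Laud [8] and Lo and Weng [12] proposed to construct a random hazard rate by smoothing a random measure with independent increments. James [9] described the posterior for a general mixing measure, and De Blasi, Peccati and Prünster [4] studied its asymptotics. This paper asks whether such a posterior recovers every hazard that the kernel can represent. We show that the answer is governed by a single property of the mixing measure.

1.1. *Mixture hazard rates.* Let $\mathbb X$ be a Polish space and $\tilde N$ a Poisson process on $(0,\infty)\times\mathbb X$ with intensity $\nu(dv,dx)=\rho(dv|x)\lambda(dx)$. Here $\lambda$ is $\sigma$-finite and nonatomic, and $0<\int(v\wedge1)\rho(dv|x)<\infty$. The associated completely random measure (CRM) is $\tilde\mu=\sum_{(v,x)\in\tilde N}v\delta_x$. Given a measurable kernel $k\ge0$, set

$$\tilde h(t)=\int k(t,x)\tilde\mu(dx),\qquad \tilde H(t)=\int_0^t\tilde h,\qquad K(t,x)=\int_0^tk(s,x)\,ds.\tag{1}$$

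Our standing assumption is

$$K(t,x)<\infty\quad\text{and}\quad\int\min\{1,vK(t,x)\}\,\nu(dv,dx)<\infty\qquad\text{for all }t.\tag{H}$$

It says that $\tilde H(t)$ is a.s. finite. The classical kernels, on $\mathbb X=(0,\infty)$, are the Dykstra–Laud (DL), rectangular, Ornstein–Uhlenbeck (OU) and exponential kernels:

$$\mathbb I_{(x\le t)},\qquad \mathbb I_{(|t-x|\le\tau)},\qquad \sqrt{2\kappa}\,e^{-\kappa(t-x)}\mathbb I_{(x\le t)},\qquad x^{-1}e^{-t/x}.\tag{2}$$

The usual mixing measures have

$$\rho(dv|x)=\frac{e^{-\gamma(x)v}}{\Gamma(1-\sigma)\,v^{1+\sigma}}\,dv,\qquad 0\le\sigma<1,\quad\gamma(x)>0.\tag{3}$$

When $\gamma$ is constant they are called generalized gamma CRMs.

1.2. *Posterior consistency.* Drăghici and Ramamoorthi [7] treated the DL kernel with an extended gamma measure and a bounded true hazard. The reference result is Theorem 2 of [4]. For the kernels (2), it gives weak consistency at a density $f_0$ with hazard $h_0$ under the following assumptions:

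- the prior charges uniform neighborhoods of $h_0$ on bounded intervals;
- $f_0>0$ and $\int\max\{\mathbb E\tilde H(t),t\}f_0(t)\,dt<\infty$;
- $\tilde h$ leaves the origin at least at a polynomial rate;
- the censoring distribution has a density and full support.

Three of the questions left open in [4, Section 5] are $L_1$ consistency, completely monotone hazards that explode at zero, and consistency for the distance $\int|h-h_0|S_0$, where $S_0$ is the true survival function. Del Sole, Lijoi and Prünster [5] recently carried the weak consistency results over to hierarchical CRMs, with the same kind of restrictions on $f_0$. Contraction rates on a bounded interval are known for other priors and bounded hazards [3, 6].

The proofs in [4, 5] verify the Kullback–Leibler condition of Schwartz [14]. Ways around that condition have been found in other settings, through conditions on likelihood ratios [10] or through truncation for monotone densities [13].

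Our main result, Theorem 2, characterizes the CRMs for which none of the four assumptions above is needed, whatever the kernel. These CRMs include all those in (3) and the hierarchical generalized gamma measures of [5]. Theorems 4 and 7 then answer the three questions.

The proof sets aside a small random fraction of the sample, containing all the observations that a fixed approximation of $h_0$ fits badly, and absorbs it into the prior. The doubling condition shows that the atoms created by these observations can be shrunk at a small exponential cost. The remaining observations are handled by the partition tests of Barron [1].

1.3. *Outline.* Section 2 recalls the form of the posterior. Section 3 contains the general criterion and its applications. Section 4 treats the weighted distance between hazards, and Section 5 lists what remains open. All proofs are in the Appendix.

**2. The posterior distribution.** The lifetimes $Y_i$ are i.i.d. with density $f_0$, hazard $h_0$, cumulative hazard $H_0$ and survival function $S_0$. The censoring times $C_i$ are i.i.d., independent of the lifetimes, with an arbitrary law on $(0,\infty]$. One observes $W_i=(Z_i,\Delta_i)$, where $Z_i=Y_i\wedge C_i$ and $\Delta_i=\mathbb I_{(Y_i\le C_i)}$. We write $P_0$ and $E_0$ for the true law and its expectation, and put

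$$y(t)=P_0(Z>t),\qquad t_*=\sup\{t:y(t)>0\},\qquad\|g\|=\int_0^\infty|g|\,y\,dt.$$

Only the restriction of $h_0$ to $(0,t_*)$ is identifiable. Note that $\|h_0\|=P_0(\Delta=1)\le1$.

For a realization $\mu$ of $\tilde\mu$, let $h$ and $H$ be as in (1), and write $\mu(U)=\int U\,d\mu$. The corresponding law $P_h$ of an observation has density $p_h(z,d)=h(z)^de^{-H(z)}$. The dominating measure is $P_0(C\ge z)\,dz$ on $\{d=1\}$ and the law of $C$ on $\{d=0\}$. An infinite lifetime counts as censored, so $H(\infty)<\infty$ is allowed. We set $p_0=p_{h_0}$.

Let $\Pi$ be the prior. For $B\subset\{1,\dots,n\}$ define

$$K_B=\sum_{i\in B}K(Z_i,\cdot),\qquad L_B(\mu)=e^{-\mu(K_B)}\prod_{i\in B}h(Z_i)^{\Delta_i},\qquad M_B=\mathbb E L_B(\tilde\mu),\qquad d\Pi_B=\frac{L_B}{M_B}\,d\Pi .$$

When $B=\{1,\dots,n\}$ we use the subscript $n$. Since $M_B$ is a probability density in the data, it is a.s. finite. Finally, let

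$$\phi_m(u|x)=\int v^me^{-uv}\rho(dv|x),\qquad\Psi(U)=\int(1-e^{-vU(x)})\,\nu(dv,dx).$$

THEOREM 1 (James [9]). (i) *If $U:\mathbb X\to[0,\infty)$ and $\Psi(U)<\infty$, then*

$$\mathbb E\Big[e^{-\tilde\mu(U)}\prod_{i=1}^b\tilde h(t_i)\Big]=e^{-\Psi(U)}\sum_{\mathcal P}\prod_{c\in\mathcal P}\int\phi_{|c|}(U(x)|x)\prod_{i\in c}k(t_i,x)\,\lambda(dx),\tag{4}$$

*where $\mathcal P$ runs over the partitions of $\{1,\dots,b\}$.*

(ii) *Attach to each uncensored $i\in B$ a latent variable $X_i$. Given $\mu$ and the data, these are independent with laws $k(Z_i,x)\mu(dx)/h(Z_i)$. Let $X_j^*$ be their distinct values and $n_j$ the multiplicities. Given the latent variables, the posterior $\Pi_B$ is the law of $\tilde\mu^*+\sum_jJ_j\delta_{X_j^*}$. Here $\tilde\mu^*$ is a CRM with intensity $e^{-vK_B(x)}\nu(dv,dx)$, the law of $J_j$ is proportional to $v^{n_j}e^{-vK_B(X_j^*)}\rho(dv|X_j^*)$, and all the terms are independent.*

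In particular, under $\Pi_B$ the mixing measure is a thinning of $\tilde\mu$ plus at most $|B|$ atoms.

**3. Consistency.** We call $\Pi$ *weakly consistent* at $h_0$ if, for all $T<t_*$ and $\delta>0$,

$$\Pi_n\Big\{\sup_{t\le T}|H(t)-H_0(t)|>\delta\Big\}\to0\quad\text{a.s.}\tag{5}$$

We call it *strongly consistent* if, for all such $T$ and $\delta$,

$$\Pi_n\Big\{\int_0^T|h-h_0|>\delta\Big\}\to0\quad\text{a.s.}\tag{6}$$

Suppose $S_0(t_*)=0$, as is the case without censoring or under the assumptions of [4]. Then (5) is ordinary weak consistency of the lifetime distribution. Since $f=he^{-H}$, (6) is then ordinary $L_1$ consistency of the lifetime density.

3.1. *General results.* Let $\mathscr C$ be the closure, for the norm $\|\cdot\|$, of the set of functions $\int k(\cdot,x)u(x)\lambda(dx)$ with $u\ge0$ and finite norm. It is a closed convex cone. We use two conditions, one on the CRM and one on the kernel.

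**(J)** There is $a<\infty$ such that $\phi_m(2u|x)\ge2^{-am}\phi_m(u|x)$ for $\lambda$-a.e. $x$, all $m\ge1$ and all $u>0$.

**(M)** For each $T$ there is $p<\infty$ such that, for every $x$, the interval $[0,T]$ splits into at most $p$ intervals on which $k(\cdot,x)$ is monotone.

THEOREM 2. *For any CRM $\tilde\mu$ as in Section 1.1, the following are equivalent.*

(a) *Condition* (J) *holds.*

(b) *For every kernel satisfying* (H) *and every censoring law, $\Pi$ is weakly consistent at every $h_0\in\mathscr C$.*

(c) *For every kernel satisfying* (H) *and* (M) *and every censoring law, $\Pi$ is strongly consistent at every $h_0\in\mathscr C$.*

*In* (b) *and* (c) *the posterior probabilities in* (5) *and* (6), *respectively, decrease exponentially fast a.s. If* (J) *fails, there is a kernel satisfying* (H) *and* (M) *for which weak consistency fails, with complete data, at a constant hazard in $\mathscr C$.*

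Condition (J) has a direct meaning. If a posterior jump $J$ carries $m$ observations and has exposure $u$, then $\mathbb Ee^{-uJ}=\phi_m(2u)/\phi_m(u)$ and $\mathbb Ee^{uJ/2}=\phi_m(u/2)/\phi_m(u)$. By Jensen's inequality, (J) is therefore equivalent to a uniform bound $\mathbb EJ\le\text{const}\cdot m/u$.

For (3), $\phi_m(u|x)$ is proportional to $(\gamma(x)+u)^{\sigma-m}$. So (J) holds with $a=1$, for all $\sigma$, $\gamma$ and $\lambda$. Appendix A.1 shows that (J) also holds for homogeneous beta processes, and that it is preserved by the hierarchical construction of [5].

The next result shows that (M) cannot be removed from (c). It also shows that some condition on the CRM is needed even for the DL kernel. The first example is modeled on that of Barron, Schervish and Wasserman [2].

PROPOSITION 3. *Suppose there is no censoring.*

(i) *There are a gamma CRM and a bounded kernel such that $h_0\equiv1$ belongs to $\mathscr C$, but $\Pi$ is not strongly consistent at $h_0$.*

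(ii) *There is a CRM, with $\lambda$ the Lebesgue measure, $\rho((0,\infty)|x)=\infty$ and $\mathbb E\tilde H(t)<\infty$, whose DL mixture is not weakly consistent at $h_0(t)=t/4$.*

3.2. *Applications.* For the classical kernels we can describe the set of consistency completely.

THEOREM 4. *Let $k$ be one of the kernels* (2), *let $\lambda$ have full support, and assume* (J). *Then weak consistency at $h_0$, strong consistency at $h_0$, and the following shape condition are all equivalent. Up to a null set, on $(0,t_*)$:*

- *DL kernel: $h_0$ is nondecreasing;*
- *rectangular kernel: $h_0(t)=\mu_0([t-\tau,t+\tau])$ for a locally finite measure $\mu_0$ on $[0,t_*+\tau)$;*
- *OU kernel: $e^{\kappa t}h_0(t)$ is nondecreasing;*
- *exponential kernel: $h_0$ is the restriction of a completely monotone function on $(0,\infty)$.*

*Without* (J), *weak and strong consistency remain equivalent, and they imply the shape condition.*

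The last assertion upgrades the conclusion of [4, Theorem 2] to $L_1$ consistency for every CRM. The exponential case includes hazards that explode at zero, such as Weibull hazards with shape parameter below one.

REMARK 1. Theorem 4 applies where the Kullback–Leibler condition fails. With $\ell(u,v)=u\log(u/v)-u+v$, one has

$$d_{KL}(P_0,P_h)=\int\ell(h_0,h)\,y\,dt\ge\tfrac12\|h\|-1.\tag{7}$$

Take the OU kernel with $\kappa\ge1$, a generalized gamma CRM with $\lambda$ the Lebesgue measure, complete data, and $h_0(t)=1/(1+t)$. Then $\|\tilde h\|=\infty$ a.s. Almost every draw from the prior is thus at infinite divergence from the truth, yet the posterior is $L_1$ consistent.

REMARK 2. For a smooth $h_0$, the OU condition reads $-h_0'/h_0\le\kappa$. The threshold stated in [4, Theorem 6], and repeated in [5], is $\kappa\sqrt{2\kappa}$. By Theorem 4 this is too large when $\kappa>1/2$. The mixture solves $dh=-\kappa h\,dt+\sqrt{2\kappa}\,d\mu$, so the factor $\sqrt{2\kappa}$ does not affect the rate of decay.

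If each atom carries its own bandwidth, no restriction on $f_0$ remains.

COROLLARY 5. *Let $\mathbb X=(0,\infty)\times(0,1)$ and $k(t;x,\tau)=\varphi((t-x)/\tau)$, where $\varphi$ is a unimodal density. If $\lambda$ has full support and* (H) *and* (J) *hold, then $\Pi$ is strongly consistent at every lifetime density, for every censoring law.*

The method also gives results when (J) fails, and when a single random bandwidth is shared by all atoms. Part (ii) below removes the positivity, boundedness and Lipschitz assumptions of [4, Theorem 5] for generalized gamma CRMs, and strengthens its conclusion.

THEOREM 6. (i) *Let $\tilde\mu$ be any CRM and let $k$ satisfy* (H) *and* (M). *If $\Pi\{d_{KL}(P_0,P_h)<\varepsilon\}>0$ for all $\varepsilon>0$, then $\Pi$ is strongly consistent at $h_0$.*

(ii) *Take the rectangular kernel and a generalized gamma CRM with $\lambda$ the Lebesgue measure. Give $\tau>0$ an independent prior that charges every interval $(0,s)$. Then $\Pi$ is strongly consistent at every $h_0$ with $\int(1+h_0\log^+h_0)\,y<\infty$.*

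**4. Consistency on the whole time axis.** For complete data, $\|h-h_0\|$ is the distance $\int|h-h_0|S_0$ proposed in [4]. It depends on the hazard beyond the largest observation, so a condition linking the prior to the true tail is unavoidable. The obvious necessary condition turns out to be sufficient.

THEOREM 7. *Let $k$ be one of the kernels* (2). *Let $\tilde\mu$ be as in* (3), *with $\inf\gamma>0$ and $\lambda$ of full support, and let $h_0$ satisfy the shape condition of Theorem 4. Then $\Pi_n\{\|h-h_0\|>\delta\}\to0$ in probability for all $\delta>0$ if and only if $\|\tilde h\|<\infty$ a.s. under the prior.*

For generalized gamma CRMs with $\lambda$ the Lebesgue measure, the condition is $E_0Z^2<\infty$ for the DL kernel, and $E_0Z<\infty$ for the rectangular and OU kernels. With complete data these are the moment conditions of [4, Remark 1]. They are superfluous for $L_1$ consistency, and they are exactly what the stronger distance requires.

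**5. Concluding remarks.** Theorem 2 is sharp in the CRM, and Theorems 4 and 7 are sharp in the true hazard. For a general kernel we have not shown that $h_0\in\mathscr C$ is necessary. We have also not determined the exact set of consistency for a shared random bandwidth, or for a classical kernel combined with a CRM that violates (J). Contraction rates, and the joint limit in sample size and time suggested in [4], are not addressed here.

## APPENDIX: ANCILLARY RESULTS AND PROOFS

### A.1. Condition (J)

Put $\rho_j=\rho((2^{j-1},2^j]|x)$. Suppose that $\rho_j\ge c\rho_{j+1}$ for all $j\in\mathbb Z$ and all $x$, with $c>0$. Then

$$\phi_m(2u)\ge\sum_j2^{(j-1)m}e^{-2^{j+1}u}\rho_j\ge c^28^{-m}\sum_j2^{(j+2)m}e^{-2^{j+1}u}\rho_{j+2}\ge c^28^{-m}\phi_m(u),$$

so (J) holds. This covers homogeneous beta processes.

Next consider two homogeneous CRMs with Laplace exponents $\psi^0$ and $\psi$, satisfying (J) with constants $a_0$ and $a$. The hierarchical measure built from them is marginally a CRM with exponent $\psi^0\circ\psi$. By Faà di Bruno's formula, its $m$th moment function is $\sum_{\mathcal P}\phi^0_{|\mathcal P|}(\psi(u))\prod_{c\in\mathcal P}\phi_{|c|}(u)$. Since $\psi(2u)\le2\psi(u)$, it satisfies (J) with constant $a_0+a$. The same holds for the sum of $D$ conditionally independent copies, which replaces $\psi$ by $D\psi$.

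LEMMA 8. *Assume* (J). *If $U$ is as in Theorem 1 and $0\le V\le\theta U$, then*

$$\mathbb E\Big[e^{-\tilde\mu(U+V)}\prod_{i=1}^b\tilde h(t_i)\Big]\ge e^{-\Psi(V)}(2+2\theta)^{-ab}\,\mathbb E\Big[e^{-\tilde\mu(U)}\prod_{i=1}^b\tilde h(t_i)\Big].$$

PROOF. Iterating (J) gives $\phi_m(U+V)\ge\phi_m((1+\theta)U)\ge(2+2\theta)^{-am}\phi_m(U)$. Apply this to each block in (4), and use $\Psi(U+V)\le\Psi(U)+\Psi(V)$. $\square$

### A.2. A lower bound for the marginal likelihood

Throughout this subsection, (H) and (J) hold and $h_0\in\mathscr C$.

Every element of $\mathscr C$ vanishes at almost every $t<t_*$ for which $\lambda\{x:k(t,x)>0\}=0$. Hence, for the observed data, the partition into singletons a.s. makes a positive contribution to (4). So $M_B>0$ a.s. for every $B$.

We repeatedly use the following consequence of the Hahn–Banach and Fubini theorems: a closed convex cone of nonnegative functions in $L^1(y\,dt)$ contains every mixture of its elements that has finite norm.

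LEMMA 9. *For every $\eta>0$ there is a measure $\mu'=\sum_{j=1}^mv_j\delta_{x_j}$, with hazard $g$, such that $\|g-h_0\|<\eta$ and, a.s. for all large $n$,*

$$\mathbb EL_n(\tilde\mu+\mu')\le n^{m+2}M_n.$$

PROOF. Let $\mathbb X_1=\{x:\|k(\cdot,x)\|<\infty\}$. Push the restriction of $\nu$ to $(0,\infty)\times\mathbb X_1$ forward by the map $(v,x)\mapsto vk(\cdot,x)$, and let $\mathscr S\subset L^1(y\,dt)$ be the support of the image measure. By separability, the complement of $\mathscr S$ is null.

For a.e. $x$, the measure $\rho(\cdot|x)$ charges every interval $(0,s)$. Otherwise we would have $\phi_1(2u|x)\le e^{-su}\phi_1(u|x)$ for all $u$, contrary to (J). So for a.e. $x\in\mathbb X_1$ there are arbitrarily small $v$ with $vk(\cdot,x)\in\mathscr S$. The closure of the set of finite sums of elements of $\mathscr S$ therefore contains the whole ray through $k(\cdot,x)$. Being closed and stable under addition, it contains the closed convex cone generated by these rays, and hence it contains $\mathscr C$.

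It follows that there are sets $D_1,\dots,D_m$ with $0<\nu(D_j)<\infty$ such that $\|\sum_jv_jk(\cdot,x_j)-h_0\|<\eta$ whenever $(v_j,x_j)\in D_j$ for all $j$. If $m=0$ there is nothing more to prove. Otherwise put $D=\bigcup D_j$. The multivariate Mecke formula [11, Theorem 4.4] states that, for $F\ge0$,

$$\int\mathbb EF\Big(\tilde N+\sum_j\delta_{z_j};z\Big)\nu^m(dz)=\mathbb E\sum_{z_1,\dots,z_m\in\tilde N\text{ distinct}}F(\tilde N;z).$$

Together with Theorem 1(ii), it gives

$$\int_{D_1\times\cdots\times D_m}\mathbb EL_n\Big(\tilde\mu+\sum_jv_j\delta_{x_j}\Big)d\nu^m\le\mathbb E\big[L_n(\tilde\mu)\tilde N(D)^m\big]\le M_n\,\mathbb E(n+\tilde N(D))^m\le cn^mM_n,$$

with $c$ independent of $n$ and of the data. Divide by $n^{m+2}M_n$, take $E_0$ and sum over $n$. The result is finite. So for $\nu^m$-almost every choice of atoms in $D_1\times\cdots\times D_m$, the ratios $\mathbb EL_n(\tilde\mu+\mu')/(n^{m+2}M_n)$ are a.s. summable. $\square$

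A *marking* is a sequence of variables $\xi_i\in\{0,1\}$, possibly defined on an enlarged probability space, such that the pairs $(W_i,\xi_i)$ are i.i.d. We write $B=\{i\le n:\xi_i=1\}$ and $B^c=\{1,\dots,n\}\setminus B$.

PROPOSITION 10. *For every $\varepsilon>0$ there is a marking with $P_0(\xi_1=1)\le\varepsilon$ such that, a.s. for all large $n$,*

$$M_n\ge e^{-\varepsilon n}M_B\prod_{i\in B^c}p_0(W_i).\tag{8}$$

PROOF. Fix a small $\eta>0$. Take $\mu'$ and $g$ from Lemma 9 with $\|g-h_0\|<\eta^2$, and put $G(t)=\int_0^tg$. Let $T=\inf\{t:y(t)\le\eta\}$, so that $P_0(Z>T)\le\eta\le P_0(Z\ge T)$. Mark observation $i$ if at least one of the following occurs:

- $Z_i>T$;
- $\Delta_i=1$ and $g(Z_i)<(1-\eta)h_0(Z_i)$;
- an independent coin, with probability $\eta$ of heads, lands heads.

The second event has probability $\int_{\{g<(1-\eta)h_0\}}h_0y\le\|g-h_0\|/\eta\le\eta$. Thus $P_0(\xi_1=1)\le3\eta$.

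Bound $h+g$ from below by $h$ at the marked observations and by $g$ at the others. This gives

$$\mathbb EL_n(\tilde\mu+\mu')\ge\mathbb E\Big[e^{-\tilde\mu(K_B+K_{B^c})}\prod_{i\in B}\tilde h(Z_i)^{\Delta_i}\Big]\times e^{-\sum_{i\le n}G(Z_i)}\prod_{i\in B^c}g(Z_i)^{\Delta_i}.\tag{9}$$

Consider the first factor. Because of the coins, eventually at least $\eta^2n/2$ marked observations have $Z_i\ge T$. All unmarked observations have $Z_i\le T$. Hence

$$K_{B^c}\le nK(T,\cdot)\le2\eta^{-2}K_B.$$

By (H) and dominated convergence, $\Psi(nK(T,\cdot))=o(n)$. Lemma 8 then shows that the first factor in (9) is at least $e^{-o(n)}(2+4\eta^{-2})^{-a|B|}M_B$.

The second factor is at least

$$(1-\eta)^n\exp\Big\{-\sum_{i\le n}|G-H_0|(Z_i)-\sum_{i\in B}H_0(Z_i)\Big\}\prod_{i\in B^c}p_0(W_i).$$

We have $E_0|G-H_0|(Z)\le\|g-h_0\|\le\eta^2$. Also $H_0(Z)\le H_0(Y)$, which is standard exponential, so $E_0[\xi_1H_0(Z_1)]\le\sqrt{6\eta}$ by the Cauchy–Schwarz inequality. Lemma 9 and the strong law now give, a.s.,

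$$\liminf_n\frac1n\log\frac{M_n}{M_B\prod_{B^c}p_0(W_i)}\ge-3a\eta\log(2+4\eta^{-2})+\log(1-\eta)-\eta^2-\sqrt{6\eta}.$$

The right-hand side tends to zero with $\eta$. $\square$

### A.3. Tests and histograms

For a finite partition $\mathcal A$ of the sample space, let $d_{\mathcal A}(P,Q)=\max_{A\in\sigma(\mathcal A)}(P(A)-Q(A))$. For fixed $T$, let

$$R_n(\mu)=\sum_x\min\{1,n\mu(\{x\})K(T,x)\}.$$

LEMMA 11. *Assume* (H) *and the conclusion of Proposition 10. Let $\delta,\zeta\in(0,1)$, and let $\mathcal A_n$ be deterministic partitions with at most $n\delta^2/16$ cells for large $n$. Then both $\Pi_n\{d_{\mathcal A_n}(P_h,P_0)>\delta\}$ and $\Pi_n\{R_n>\zeta n\}$ decrease exponentially fast a.s.*

PROOF. Take $\varepsilon<\min(\delta,\zeta)/4$ and the corresponding marking. By (8), eventually $\Pi_n(A)\le e^{\varepsilon n}Q_n(A)$ for all $A$, where

$$Q_n(A)=\int_A\prod_{i\in B^c}\frac{p_h}{p_0}(W_i)\,\Pi_B(d\mu).$$

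Let $\mathscr F_n$ be generated by $B$ and $(W_i)_{i\in B}$. Given $\mathscr F_n$, the unmarked observations are i.i.d. with a density bounded by $p_0/(1-\varepsilon)$. So for any event $F_n$ determined by the first $n$ observations and marks,

$$E_0[\mathbb I_{F_n}Q_n(A_n)\mid\mathscr F_n]\le e^{2\varepsilon n}\int_{A_n}P_h^{B^c}(F_n)\,\Pi_B(d\mu).\tag{10}$$

Here $P_h^{B^c}$ means that the unmarked observations are redrawn from $P_h$, while everything in $\mathscr F_n$ stays fixed.

Suppose that $F_n$ holds eventually a.s., and that the integral in (10) is at most $e^{-cn}$ for large $n$, with $c>0$ independent of $\varepsilon$. Markov's inequality and the Borel–Cantelli lemma then give $\Pi_n(A_n)\le e^{(3\varepsilon-c/2)n}$ eventually, and it suffices to take $\varepsilon<c/6$. We now exhibit such events $F_n$ in the two cases.

For the first claim, let $\mathbb P_n$ be the empirical measure and take

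$$F_n=\{|B|\le\delta n/4,\ d_{\mathcal A_n}(\mathbb P_n,P_0)\le\delta/4\}.$$

The algebra $\sigma(\mathcal A_n)$ has at most $e^{n\delta^2/16}$ elements. By Hoeffding's inequality, the second requirement fails with probability at most $e^{-n\delta^2/16}$, so $F_n$ holds eventually. If $d_{\mathcal A_n}(P_h,P_0)>\delta$, then on $F_n$ the empirical measure of the unmarked observations is at distance more than $\delta/2$ from $P_h$. There are at least $n/2$ such observations, so $P_h^{B^c}(F_n)\le e^{n\delta^2/16-n\delta^2/4}$.

For the second claim, take $F_n=\{|B|\le\zeta n/2\}$. By (H),

$$\mathbb Ee^{R_n(\tilde\mu)}\le\exp\Big\{2\int\min\{1,nvK(T,x)\}\,d\nu\Big\}=e^{o(n)}.$$

On $F_n$, Theorem 1(ii) gives $\Pi_B\{R_n>\zeta n\}\le\Pi\{R_n>\zeta n/2\}\le e^{-\zeta n/2+o(n)}$. $\square$

Fix $T<t_*$ and write $\|g\|_T=\int_0^T|g|y$. Divide $[0,T]$ into $N$ intervals $I_l$, called cells, with equal mass $\int_{I_l}y$. Let $\mathcal E$ replace a function by its $y$-weighted average on each cell. A function is *unimodal* if it is nondecreasing to the left of some point and nonincreasing to the right of it.

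LEMMA 12. *Let $h=h_1+\dots+h_q+h'$ on $[0,T]$, where all terms are nonnegative, $h_1,\dots,h_q$ are unimodal, and $\int_0^Th'\le\zeta$. For each integer $r\ge1$ there is a union $E$ of at most $(2r+1)q$ cells such that*

$$\|h-h_0\|_T\le\|\mathcal Eh-h_0\|_T+H(T)/r+2\zeta+2\int_Eh_0y.$$

PROOF. For each $j\in\{1,\dots,q\}$, put in $E$ the cell containing the mode of $h_j$ and the $r$ cells on either side of it. Let $s$ be the supremum of $h_j$ over the cells further to the right, if there are any. The oscillations of $h_j$ on those cells sum to at most $s$. Moreover, $h_j\ge s$ on the $r$ cells that precede them. Since all cells have equal mass, their contribution to $\|h_j-\mathcal Eh_j\|_T$ is at most $1/r$ times the integral of $h_jy$ over those $r$ cells.

The left side is symmetric. Summing over $j$ and adding the contribution of $h'$, we get

$$\int_{E^c}|h-\mathcal Eh|\,y\le H(T)/r+2\zeta.$$

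On $E$, use $|h-h_0|\le h+h_0$ and

$$\int_Ehy=\int_E(\mathcal Eh)y\le\int_E|\mathcal Eh-h_0|\,y+\int_Eh_0y.\qquad\square$$

### A.4. Proofs of the results of Section 3

*Proof of Theorem 2.* **(a) implies (b).** For $t<t_*$, apply Lemma 11 to the partition generated by $\{Z>t\}$. Since $P_h(Z>t)=e^{-H(t)}P_0(C>t)$ and $y(t)>0$, the posterior of $H(t)$ concentrates at $H_0(t)$ exponentially fast. As $H$ is monotone and $H_0$ is continuous, finitely many values of $t$ suffice for (5).

**(a) implies (c).** Fix $T<t_*$ and $\delta,\zeta\in(0,1)$. Put $N=\lfloor n\delta^2/16\rfloor-1$ and $b=H_0(T)+1$. Let $\mathcal A_n$ consist of the sets $I_l\times\{1\}$ and the complement of their union. By (b) and Lemma 11, outside a set of exponentially small posterior probability we have

$$\sup_{t\le T}|H-H_0|\le\delta,\qquad d_{\mathcal A_n}(P_h,P_0)\le\delta,\qquad R_n(\mu)\le\zeta n.$$

The first inequality gives $|h(t)e^{-H(t)}P_0(C>t)-h(t)y(t)|\le\delta h(t)$ on $[0,T]$. Combined with the second, it gives

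$$\|\mathcal E(h-h_0)\|_T=\sum_l\Big|\int_{I_l}(h-h_0)y\Big|\le(2+b)\delta.$$

By the third inequality, at most $\zeta n$ atoms have $n\mu(\{x\})K(T,x)\ge1$, and the other atoms contribute at most $\zeta$ to $H(T)$. By (M), each $k(\cdot,x)$ is a sum of at most $p$ nonnegative unimodal functions on $[0,T]$. Lemma 12, with $q\le p\zeta n$ and $r=\lceil1/\delta\rceil$, yields

$$\|h-h_0\|_T\le(2+2b)\delta+2\zeta+\|\mathcal Eh_0-h_0\|_T+2\int_Eh_0y.$$

The term $\|\mathcal Eh_0-h_0\|_T$ tends to zero as $n\to\infty$. The set $E$ contains a fraction at most $(2r+1)p\zeta n/N$ of the cells. Given $\delta$, we can therefore choose $\zeta\le\delta$ so small that the last term is at most $\delta$ for large $n$. Since $\delta$ is arbitrary and $y\ge y(T)>0$ on $[0,T]$, (6) follows.

**If (a) fails, so do (b) and (c).** By continuity in $u$, it is enough to test (J) at rational $u$. So for each $j\ge1$ there are $m_j\ge1$, $u_j>0$ and a set $E_j$ of positive $\lambda$-measure on which

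$$\phi_{m_j}(2u_j|x)\le e^{-n_j}\phi_{m_j}(u_j|x),\qquad\text{where } n_j=4^jm_j.$$

Let $E_0$ be any set of positive measure. Since $\lambda$ is nonatomic, we may shrink these sets so that $\lambda(E_{j+1})\le\lambda(E_j)/4<\infty$. Removing from each set all the later ones makes them disjoint and keeps their measures positive.

Shrink them again so that $\int(v\wedge1)\rho(dv|x)$ is bounded on each $E_j$. For $j\ge1$ we also arrange that the functions $\phi_l(u_j|\cdot)$ and $\phi_l(2u_j|\cdot)$, $l\le m_j$, are bounded away from $0$ and $\infty$ on $E_j$.

Put $V_j=\tilde\mu(E_j)$ and $c_j=u_j/n_j$. If $E_j$ is shrunk further, so that $\lambda(E_j)\to0$, then $V_j\to0$ in probability. Moreover, the partition with a single block dominates in (4), so

$$\mathbb E[V_j^{m_j}e^{-uV_j}]\sim\int_{E_j}\phi_{m_j}(u|x)\lambda(dx),\qquad u\in\{u_j,2u_j\}.$$

We may therefore assume that

$$\mathbb P(c_jV_j>2^{-j})\le2^{-j},\qquad\mathbb E[V_j^{m_j}e^{-2u_jV_j}]\le2e^{-n_j}\mathbb E[V_j^{m_j}e^{-u_jV_j}].\tag{11}$$

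Define $k(t,x)=c_j2^j\mathbb I_{(2^{-j}<t\le2^{1-j})}$ for $x\in E_j$ with $j\ge1$. Set $k(t,x)=\mathbb I_{(t>1)}$ for $x\in E_0$, and $k=0$ elsewhere. Then (M) holds. So does (H), because $\tilde H(1)=\sum_{j\ge1}c_jV_j<\infty$ a.s. by (11). The hazard $h_0\equiv1/4$ belongs to $\mathscr C$.

Take $n=n_j$ complete observations, and let $m$ be the number falling in $(2^{-j},2^{1-j}]$. This is a binomial variable with mean at least $2^jm_j/6$, so $P_0(m\ge m_j)\to1$. The likelihood factorizes, and the posterior of $V_j$ is its prior tilted by $v^me^{-uv}$ for some $u\le c_jn_j=u_j$.

If $m\ge m_j$, the function $v^{m-m_j}e^{(u_j-u)v}$ is nondecreasing. The posterior then stochastically dominates the prior tilted by $v^{m_j}e^{-u_jv}$. By (11), the posterior mean of $e^{-u_jV_j}$ is at most $2e^{-n_j}$. Hence

$$\Pi_{n_j}\{H(1)\le1/2\}\le\Pi_{n_j}\{u_jV_j\le n_j/2\}\le2e^{-n_j/2}.$$

Since $H_0(1)=1/4$, weak consistency fails. $\square$

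*Proof of Proposition 3.* (i) Take $\mathbb X=\mathbb N\times\{0,2\}^{\mathbb N}$, $\rho(dv)=v^{-1}e^{-v}dv$ and $\lambda=\sum_{j\ge1}2^{-j}\delta_j\otimes Q$. Under $Q$, the coordinates $\omega_1,\omega_2,\dots$ are i.i.d. uniform on $\{0,2\}$. Call $j$ the level of the point $(j,\omega)$. Set $k(t;j,\omega)=\omega_{\lfloor N_jt\rfloor}$, with $\omega_0=0$, where the integers $1=N_1<N_2<\cdots$ are chosen below. The $Q$-average of $k(t;j,\cdot)$ is $\mathbb I_{(t\ge1/N_j)}$, so $1\in\mathscr C$.

Given $N_1,\dots,N_{j-1}$, consider the auxiliary model in which the kernel is replaced by $1$ at all levels $\ge j$. Let $V$ be the total mass at these levels. The auxiliary model is weakly consistent by Theorem 2, and in it $H(t)=Vt$ for $t\le1/N_{j-1}$. So its posterior $\Pi_n'$ concentrates at $V=1$.

The normalized jumps at levels $\ge j$ are independent of $V$ and of the lower levels, so they keep their prior law under $\Pi_n'$. The expected sum of their squares is $1/(1+2^{1-j})$. Hence the largest of them exceeds $4/5$ with probability at least $1-10\cdot2^{-j}$. Let $A_j$ be the event that some jump at a level $\ge j$ exceeds $3/4$. We can then choose $n_j\ge j$ with $E_0\Pi'_{n_j}(A_j)\ge1-11\cdot2^{-j}$.

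Now fix $n=n_j$ and the data, and let $N_j\to\infty$, with any choice of the later $N_i$. Three facts hold under the prior.

- Eventually the indices $\lfloor N_iY_l\rfloor$, $l\le n$, are distinct and positive at each level $i\ge j$. Averaging $\prod_l\tilde h(Y_l)$ over the sequences $\omega$ at these levels then gives exactly the auxiliary product.
- Each $\tilde H(Y_l)$ converges in probability to its auxiliary value, by the law of large numbers.
- With probability tending to one, the kernel attached to the largest jump at levels $\ge j$ equals $2$ on at least a third of $[0,1]$.

On $A_j$, the last event implies $\int_0^1|h-1|\ge1/6$. The likelihood is bounded by the integrable variable $(2\tilde\mu(\mathbb X))^n$. It follows that $\liminf\Pi_n\{\int_0^1|h-1|\ge1/6\}\ge\Pi'_n(A_j)$. By Fatou's lemma we can choose $N_j$ so that, whatever the later choices,

$$E_0\Pi_{n_j}\Big\{\int_0^1|h-1|\ge1/6\Big\}\ge1-12\cdot2^{-j}.$$

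(ii) Let $\tilde\mu(dx)=\tilde P(dx)+e^{-1/x^6}\tilde\Gamma(dx)$, where $\tilde P$ is a unit rate Poisson process and $\tilde\Gamma$ is an independent standard gamma process. The smallest observation a.s. satisfies $n^{-2}\le Y_{(1)}\le n^{-1/3}$ for large $n$.

Given the event $\{\tilde P((0,Y_{(1)}])=1\}$, we have $\tilde h(Y_i)\ge1$ for all $i$, and $\tilde H(t)$ has mean at most $t+t^2$. By Jensen's inequality and $f_0\le1$, there is a constant $c$ such that eventually

$$M_n\Big/\prod_if_0(Y_i)\ge Y_{(1)}e^{-Y_{(1)}}e^{-\sum_i(Y_i+Y_i^2)}\ge e^{-cn}.$$

On the other hand, for $A=\{\tilde P((0,1])=0\}$,

$$E_0\Big[\mathbb I_{(Y_{(1)}\le n^{-1/3})}\int_A\prod_i\frac f{f_0}(Y_i)\,d\Pi\Big]\le n\,\mathbb E[\tilde H(n^{-1/3})\mathbb I_A]\le ne^{-n^2}.$$

So $\Pi_n(A)\to0$ a.s. Outside $A$ we have $H(2)\ge1$, whereas $H_0(2)=1/2$. $\square$

*Proof of Theorem 4.* We first prove a compactness property. Let $\mu_j$, $j\ge1$, be measures whose cumulative hazards $H_j$ converge to $H_0$ locally uniformly on $[0,t_*)$. We claim that the shape condition holds and that $\int_0^T|h_j-h_0|\to0$ for every $T<t_*$.

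For the DL and OU kernels put $x_*=t_*$, and for the rectangular kernel put $x_*=t_*+\tau$. For $T<t_*$, the function $K(T,\cdot)$ is continuous with compact support in $[0,x_*)$. On any given compact subset of $[0,x_*)$, it is bounded away from zero once $T$ is large enough. So every subsequence of $(\mu_j)$ has a further subsequence converging vaguely on $[0,x_*)$, and its limit $\mu_0$ satisfies $H_0(T)=\mu_0(K(T,\cdot))$. Thus $h_0=\int k(\cdot,x)\mu_0(dx)$ a.e., which gives the shape condition. Along this subsequence $h_j\to h_0$ a.e.

For the exponential kernel, write $h_j(t)=\int e^{-st}U_j(ds)$. The boundedness of $H_j(T)$ implies that of $\int(1+s)^{-1}U_j(ds)$. Along a subsequence, $U_j$ then converges vaguely to a measure $U$ on $[0,\infty)$, and $h_j(t)\to\int e^{-st}U(ds)$ locally uniformly in $t>0$. The limit is completely monotone and equals $h_0$ a.e. on $(0,t_*)$.

In all four cases, Scheffé's lemma completes the proof of the claim.

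Weak consistency provides such a sequence $\mu_j$, so it implies the shape condition. The claim also shows that, within the model, each neighborhood of $h_0$ of the type used in (6) contains one of the type used in (5). So weak consistency implies strong consistency. The converse is immediate, and none of this uses (J).

It remains to show that the shape condition implies $h_0\in\mathscr C$, so that Theorem 2 applies. For the DL kernel we first note that $\int y<\infty$. Indeed, either $t_*<\infty$, or $h_0$ is eventually bounded away from zero while $\|h_0\|\le1$. For all four kernels, the map $x\mapsto k(\cdot,x)$ is then continuous into $L^1(y\,dt)$. For the first three this includes the endpoint $x=0$. Since $\lambda$ has full support, every $k(\cdot,x)$ belongs to $\mathscr C$, and so does every mixture of finite norm.

For the first three kernels, $h_0$ is such a mixture. For the exponential kernel, Bernstein's theorem writes $h_0$ as such a mixture plus a constant $c\ge0$. If $c>0$, then $\int y<\infty$, and $ce^{-t/x}\to c$ in norm as $x\to\infty$. So $h_0\in\mathscr C$ in this case too. $\square$

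*Proof of Corollary 5.* The map $(x,\tau)\mapsto k(\cdot;x,\tau)$ is continuous into $L^1(dt)$, so all these functions belong to $\mathscr C$. Let $u\ge0$ be continuous with compact support in $(0,\infty)$. Then $\mathscr C$ contains the convolution of $u$ with $\tau^{-1}\varphi(\cdot/\tau)$, and letting $\tau\to0$ shows that it contains $u$. Hence $\mathscr C$ contains every nonnegative function of finite norm. Since (M) holds, Theorem 2 applies. $\square$

*Proof of Theorem 6.* (i) Under the Kullback–Leibler condition, for every $\varepsilon>0$ one has $M_n\ge e^{-\varepsilon n}\prod_{i\le n}p_0(W_i)$ eventually a.s. [2, 14]. This is (8) with $B=\varnothing$. The proof of strong consistency in Theorem 2 used (J) only to obtain (8), so it applies unchanged.

(ii) The argument for (i) extends to a random bandwidth. When $B=\varnothing$, the first claim of Lemma 11 holds for any prior. For $\tau\le T$, replace $K(T,x)$ by its upper bound $T\mathbb I_{(x\le2T)}$ in the definition of $R_n$. For $\tau>T$, the hazard is nondecreasing on $[0,T]$, and Lemma 12 applies with $q=1$. So it suffices to verify the Kullback–Leibler condition, for which we use the identity in (7).

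By truncation and dominated convergence, there are $M\ge1$ and a continuous $g$ with values in $[1/M,M]$ such that $\int\ell(h_0,g)y<\varepsilon$. For all small $\tau$ the same inequality holds for $g_\tau(t)=(2\tau)^{-1}\int_{(t-\tau)^+}^{t+\tau}g$. Fix such a $\tau$. Choose $\eta\le1/(4M)$ so that the inequality also holds for every function uniformly within $\eta$ of $g_\tau$.

For $T>2\tau$, write $\tilde h=h'+h''$, where the two terms come from the atoms in $(0,T]$ and in $(T,\infty)$. The increments of $\tilde\mu$ over disjoint intervals are independent and have support $[0,\infty)$. So with positive probability $h'$ is uniformly within $\eta$ of the mixture generated by $(2\tau)^{-1}g(x)\mathbb I_{(x\le T)}dx$. On this event:

- $|\tilde h-g_\tau|\le\eta$ on $(0,T-\tau]$;
- $\tilde h\ge1/(4M)$ on $(T-\tau,T]$;
- $\tilde h\le M+1+h''$ everywhere.

The divergence is then at most $\varepsilon+\chi_T$, where

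$$\chi_T=\int_{T-\tau}^\infty\big[h_0\log^+(4Mh_0)+M+1+h''\big]y+\int_T^\infty h_0(t)\log^+\frac1{\tilde\mu((t,t+\tau])}\,y(t)\,dt.$$

The variable $\chi_T$ is independent of $h'$. The mean of $\tilde\mu((0,\tau])$ is finite. So is that of $\log^+(1/\tilde\mu((0,\tau]))$, because the Laplace transform of $\tilde\mu((0,\tau])$ decays at least polynomially. Hence $\mathbb E\chi_T\to0$ as $T\to\infty$. For every small $\tau$, the divergence is thus below $2\varepsilon$ with positive probability. Integrating over $\tau$ completes the proof. $\square$

### A.5. Proof of Theorem 7

Put $w_T(x)=\int_T^\infty k(t,x)y(t)\,dt$ and $w=w_0$, so that $\|h\|=\mu(w)$. There is a constant $b$ such that

$$w_T(x)\le b\,y(T)\quad\text{for all }T,x,\qquad\text{and}\qquad\sup_xw_T(x)\to0\quad\text{as }T\uparrow t_*.\tag{12}$$

For the rectangular, OU and exponential kernels, the first bound holds because $\sup_x\int k(t,x)\,dt<\infty$. For the DL kernel it holds because either $t_*<\infty$ or $h_0$ is eventually bounded away from zero. If $t_*=\infty$, the second statement follows from the first. If $t_*<\infty$, it follows from the boundedness of $k$ on $[t_*/2,t_*]\times\mathbb X$.

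*Necessity.* By Campbell's theorem, the event $\{\tilde\mu(w)<\infty\}$ has prior probability $0$ or $1$. If this probability is $0$, then $\|h-h_0\|=\infty$ a.s. under every posterior.

*Sufficiency.* In view of (6), it is enough to prove that, for all $\delta>0$,

$$\lim_{T\uparrow t_*}\limsup_nE_0\Pi_n\{\mu(w_T)>\delta\}=0.\tag{13}$$

Suppose first that the kernel is exponential and $\int y<\infty$. Then $\mu(w_T)\le s^{-1}H(s)\int_T^\infty y$ for any fixed $s\le T$, and (13) follows from (5). We exclude this case from now on.

Use the decomposition in Theorem 1(ii). The term $\tilde\mu^*(w_T)$ is stochastically smaller than $\tilde\mu(w_T)$, which tends to zero a.s. as $T\uparrow t_*$. It remains to treat the fixed atoms. Let $r_n(t)=\#\{i\le n:Z_i>t\}$ and

$$\Lambda_n=\sup_t\frac{ny(t)}{1+r_n(t)}.$$

The sequence $\Lambda_n$ is tight. Indeed, by the quantile transformation it is bounded in law by $\max_{j\le n+1}n\Gamma_j/(j\Gamma_{n+1})$, where the $\Gamma_j$ are partial sums of standard exponential variables.

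Split the integral defining $w$ at the largest observation. Since $K_n(x)=\int k(t,x)r_n(t)\,dt$, (12) gives $nw\le\Lambda_n(2K_n+b)$. Put $\gamma_0=\inf\gamma$. For (3), the conditional mean of $J_j$ is at most $n_j/(\gamma_0+K_n(X_j^*))$. Writing $\mathbb E_n$ for posterior expectation, we obtain

$$\mathbb E_n\sum_jJ_jw_T(X_j^*)\le\Big(2+\frac b{\gamma_0}\Big)\Lambda_n\cdot\frac1n\sum_{i:\Delta_i=1}\mathbb E_n\frac{w_T(X_i)}{w(X_i)}.\tag{14}$$

Each ratio is at most one, with the convention $0/0=0$. Given $\eta>0$, choose $s<t_*$ with $P_0(\Delta=1,Z>s)<\eta$, and consider the terms with $Z_i\le s$.

For the DL and OU kernels we have $X_i\le s$, and for the rectangular kernel $X_i\le s+\tau$. On these ranges $w\ge c$ for some $c>0$.

For the exponential kernel we have $\int y=\infty$, so $t_*=\infty$ and $h_0$ is positive and decreases to zero. For $x>M$ one has $k(t,x)\le1/x\le e\,k(M,x)$. Given $\mu$, the probability that $X_i>M$ is therefore at most $e\,h(M)/h(s)$. By (6) and monotonicity, this ratio converges under the posterior to $e\,h_0(M)/h_0(s)$, which is below $\eta$ for large $M$. On $(0,M]$ we have $w\ge c$, with $c=w(M)>0$.

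In every case, the upper limit of the average in (14) is a.s. at most $2\eta+c^{-1}\sup_xw_T(x)$. Let $T\uparrow t_*$ and then $\eta\downarrow0$. By (12), the tightness of $\Lambda_n$ and Markov's inequality, (13) follows. $\square$
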